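\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral approximation by polyharmonic splines]
{A short proof of spectral approximation by polyharmonic splines on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Pesenson's theorem that Rayleigh--Ritz values in spaces of polyharmonic splines converge to eigenvalues of the Laplace--Beltrami operator, geometrically fast in the order of the splines. The trial spline is chosen to have the same low Fourier coefficients as an eigenfunction, instead of the same values at the knots. No interpolation theory is needed. The argument also gives a larger exponent, which is sharp on the circle.
\end{abstract}

\maketitle

\section{Introduction and main results}

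Let $X=\{x_1,\dots,x_N\}$ be a finite subset of a smooth compact connected Riemannian manifold $M$ without boundary, $\dim M=d$, and let $\Delta\geq 0$ be the Laplace--Beltrami operator. For an integer $k>d/2$, the space $S^k(X)$ of \emph{polyharmonic splines} consists of all distributions $u$ such that
\begin{equation}\label{spline}
\Delta^{2k}u=\sum_{\nu=1}^N\alpha_\nu\delta_{x_\nu}
\quad\text{for some }\alpha_1,\dots,\alpha_N\text{ with }\sum_{\nu=1}^N\alpha_\nu=0.
\end{equation}
Pesenson \cite{Pes} proved that the Rayleigh--Ritz method in these spaces recovers

1) the spectrum in a given bounded interval, when $X$ is fixed and sufficiently dense and $k\to\infty$;

2) the whole spectrum, when $k$ is fixed and $X$ fills up $M$.

Both facts come from one inequality, his main result \cite[Theorem 1.3]{Pes}. We give a direct proof of that inequality.

We work with real functions; complexification does not change any of the eigenvalues below. The norm of $L_2(M)$ is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ denotes both its inner product and the pairing of a distribution with a smooth function. Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $\Delta$, with orthonormal eigenfunctions $\varphi_i$. For a distribution $u$ put $\hat u(i)=\langle u,\varphi_i\rangle$.

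Dirac measures lie in $H^{-d}(M)$, so $S^k(X)\subset H^{4k-d}(M)\subset H^1(M)$. The \emph{Ritz values} are
\begin{equation}\label{ritz}
\lambda_j^{(k)}(X)=\inf_{\substack{F\subset S^k(X)\\ \dim F=j+1}}\ \sup_{0\neq u\in F}\frac{\|\Delta^{1/2}u\|^2}{\|u\|^2}.
\end{equation}
In \cite{Pes} the zero eigenvalue is left out and $\dim F=j$, which has to be read on functions of mean zero. Since $S^k(X)$ contains the constants, this gives the same numbers as \eqref{ritz}.

\begin{defn}
The set $X$ is \emph{$\rho$-dense} if the balls $B(x_\nu,\rho)$ cover $M$.
\end{defn}

For the \emph{$\rho$-admissible} sets of \cite{Pes}, the smaller balls $B(x_\nu,\rho/2)$ already cover $M$, and there are further conditions of separation and multiplicity. We use only that such sets are $\rho$-dense.

\begin{thm}[Pesenson]\label{main}
There is a constant $C_0=C_0(M)$ with the following property. Let $\omega,\rho>0$ satisfy $\gamma=C_0\rho^2\omega<1$, and let $X$ be $\rho$-admissible. If $\lambda_j\leq\omega$ and $k=(2^l+1)d$, $l=0,1,\dots$, then
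\[
\lambda_j^{(k)}(X)-\omega^{2d}\gamma^{2(k-d)}\leq\lambda_j\leq\lambda_j^{(k)}(X).
\]
\end{thm}

Our argument leads to the following stronger form.

\begin{thm}\label{strong}
There is a constant $C=C(M)$ such that, if $X$ is $\rho$-dense and $C\rho^2\lambda_j\leq1$, then for every integer $k>d/2$ we have $\dim S^k(X)>j$ and
\begin{equation}\label{bound}
\lambda_j\leq\lambda_j^{(k)}(X)\leq\lambda_j+\lambda_j\,(C\rho^2\lambda_j)^{4k-1}.
\end{equation}
\end{thm}

The geometry enters through one inequality, which involves neither splines nor $k$. Given a $\rho$-dense set $X$, partition $M$ into Borel sets $V_\nu\subset B(x_\nu,\rho)$. For a continuous function $g$, let $Qg$ be the step function equal to $g(x_\nu)$ on $V_\nu$.

\begin{lem}\label{step}
There is a constant $C=C(M)$ such that, if $X$ is $\rho$-dense and $\Lambda=(C\rho^2)^{-1}\geq\lambda_1$, then for all $g\in C^\infty(M)$
\[
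\|g-Qg\|^2\leq\frac14\sum_i b_i\,\hat g(i)^2,
\qquad b_i=\max\{1,\lambda_i/\Lambda\}^{d+1}.
\]
\end{lem}

The proof of Theorem \ref{main} in \cite{Pes}, the only earlier one known to us, takes the spline interpolants of eigenfunctions as trial functions. After a Poincar\'e type inequality, it has to solve a variational problem, identify the solutions with \eqref{spline}, raise the inequality to high order by a dyadic induction, and deduce an approximation theorem. It must then control the dimension of the trial space and the denominator of the Rayleigh quotient.

None of these later steps occurs here. We take a spline which differs from the eigenfunction only at frequencies above $\Lambda$. The error is then orthogonal to all the eigenfunctions concerned, so neither the dimension nor the denominator can decrease. The dependence on $k$ is read off from the Fourier series of the error.

The ingredients have precedents. Lemma \ref{step} is a variant of the estimates behind \cite[Lemma 4.1]{Pes}, and rests on the same two textbook facts, Sobolev embedding and elliptic regularity. We use the mean value theorem and Fubini's theorem in place of Taylor expansions and a covering lemma. The operator $Q$, its adjoint, and their inversion on band-limited functions come from the irregular sampling theory of Feichtinger and Gr\"ochenig \cite{FG}. Approximating a potential by discretizing its density is the method of \cite{DR} and, on manifolds, of \cite{Mh}; see \cite{HRW} for a recent application to spectra with a fixed kernel. Trial vectors with a prescribed spectral projection are classical in the analysis of subspace iteration \cite[Chapter 14]{Par}. For fixed $k$, the gain in the exponent corresponds to Schaback's doubling of the approximation order \cite{Sch}. In dimension one, spline estimates that are explicit in the degree are given in \cite{SMS}.

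\section{Proof of Theorems \ref{main} and \ref{strong}}

\begin{proof}[Proof of Theorem \ref{strong}]
By the min-max principle, $\lambda_j$ is given by \eqref{ritz} with $H^1(M)$ in place of $S^k(X)$. This proves the lower bound in \eqref{bound}. The constants settle the case $j=0$. So let $j\geq1$, and take $C$ and $\Lambda$ from Lemma \ref{step}; by hypothesis $\lambda_1\leq\lambda_j\leq\Lambda$. Let $E$ be the span of the $\varphi_i$ with $\lambda_i\leq\Lambda$, and put $Pu=\sum_{\lambda_i\leq\Lambda}\hat u(i)\varphi_i$ for any distribution $u$.

\emph{Step 1. Measures on $X$ with prescribed low frequencies.} For $w\in E$, move the mass of $w$ in each $V_\nu$ to the point $x_\nu$:
\[
\mu_w=\sum_{\nu}\Big(\int_{V_\nu}w\Big)\delta_{x_\nu}.
\]
By Lemma \ref{step}, for every finite combination $g$ of eigenfunctions,
\[
\langle\mu_w-w,g\rangle=\langle w,Qg-g\rangle
\leq\frac12\|w\|\Big(\sum_ib_i\,\hat g(i)^2\Big)^{1/2}.
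\]
By duality in weighted $\ell_2$, this gives $\sum_ib_i^{-1}(\hat\mu_w(i)-\hat w(i))^2\leq\frac14\|w\|^2$, that is,
\begin{equation}\label{dual}
\|P\mu_w-w\|^2+\sum_{\lambda_i>\Lambda}(\Lambda/\lambda_i)^{d+1}\hat\mu_w(i)^2\leq\frac14\|w\|^2 .
\end{equation}
The first term shows that $\|P\mu_w\|\geq\frac12\|w\|$. Hence $w\mapsto P\mu_w$ is a linear bijection of the finite-dimensional space $E$, and the second term of \eqref{dual} satisfies
\begin{equation}\label{tail}
\sum_{\lambda_i>\Lambda}(\Lambda/\lambda_i)^{d+1}\hat\mu_w(i)^2\leq\|P\mu_w\|^2 .
\end{equation}

\emph{Step 2. The trial space.} For $f\in\operatorname{span}\{\varphi_0,\dots,\varphi_j\}\subset E$, take the unique $w\in E$ with $P\mu_w=\Delta^{2k}f$, and set
\[
u=f+h,\qquad h=\sum_{\lambda_i>\Lambda}\lambda_i^{-2k}\hat\mu_w(i)\varphi_i .
\]
Since $4k-1\geq d+1$, inequality \eqref{tail} shows that the series converges in $H^1(M)$, with
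\[
\|\Delta^{1/2}h\|^2=\sum_{\lambda_i>\Lambda}\lambda_i^{1-4k}\hat\mu_w(i)^2
\leq\Lambda^{1-4k}\|\Delta^{2k}f\|^2\leq\Lambda^{1-4k}\lambda_j^{4k}\|f\|^2 .
\]
Comparing Fourier coefficients, we find $\Delta^{2k}u=\mu_w$. In particular $\langle\mu_w,1\rangle=0$, and so $u\in S^k(X)$. The map $f\mapsto u$ is linear and $Pu=f$, so these $u$ form a subspace of $S^k(X)$ of dimension $j+1$. As $f$ and $h$ involve disjoint sets of eigenfunctions, for $f\neq0$ we have
\[
\frac{\|\Delta^{1/2}u\|^2}{\|u\|^2}
=\frac{\|\Delta^{1/2}f\|^2+\|\Delta^{1/2}h\|^2}{\|f\|^2+\|h\|^2}
\leq\lambda_j+\lambda_j(\lambda_j/\Lambda)^{4k-1}.
\]
This is the upper bound in \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=\min\{1,\lambda_1\}$ and $C_0=C/a$. Again we may assume $j\geq1$, so that $a\leq\omega$. We have $C\rho^2\lambda_j\leq a\gamma<1$ and $a^{4k-1}\leq a^{2d-1}\leq\omega^{2d-1}$. Theorem \ref{strong} therefore gives
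\[
0\leq\lambda_j^{(k)}(X)-\lambda_j\leq\omega(a\gamma)^{4k-1}
\leq\omega^{2d}\gamma^{4k-1}\leq\omega^{2d}\gamma^{2(k-d)}.\qedhere
\]
\end{proof}

\section{Sharpness of the exponent on the circle}

This example is not used in the proofs. Let $X$ consist of the multiples of $\rho=2\pi/N$ in $M=\mathbb R/2\pi\mathbb Z$, where $N\geq3$. The Fourier coefficients of measures on $X$ are exactly the $N$-periodic sequences. So the complexification of $S^k(X)$ has a basis formed by $1$ and the functions
\[
u_q(x)=\sum_{m\equiv q\ (\mathrm{mod}\ N)}m^{-4k}e^{imx},\qquad q=1,\dots,N-1 .
\]
These have disjoint sets of frequencies, so the nonzero Ritz values are their Rayleigh quotients $R_q$. If $q\not\equiv\pm1$, then $R_q\geq4$. If $q\equiv\pm1$, then
\[
R_q-1=\frac{\sum_{m\equiv1}(m^2-1)m^{-8k}}{\sum_{m\equiv1}m^{-8k}}\geq\frac12N^{2-8k},
\]
because the term $m=1-N$ of the numerator is at least $\frac34N^{2-8k}$, and the denominator is at most $\sum_{m\geq1}m^{-8}<\frac32$. Since $\lambda_1=1$, it follows that
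\[
\lambda_1^{(k)}(X)-\lambda_1\geq\frac12\,\lambda_1\Big(\frac{\rho^2\lambda_1}{4\pi^2}\Big)^{4k-1}
\qquad(k\geq1,\ N\geq3).
\]
Thus the exponent $4k-1$ in \eqref{bound} cannot be increased in general.

\section{A Poincar\'e type inequality for step functions}

It remains to prove Lemma \ref{step}. Below, $c$ denotes constants that depend only on $M$, $U$ is the unit ball of $\mathbb R^d$, and $\nabla^m$ is the $m$-th covariant derivative. We use two standard facts (see \cite[Chapters 4 and 5]{Tay}). The first is the Sobolev inequality
\begin{equation}\label{sob}
\sup_U|\psi|^2\leq c\sum_{|\alpha|\leq d}\int_U|\partial^\alpha\psi|^2,\qquad\psi\in C^\infty(\overline U).
\end{equation}
The second is the elliptic estimate $\|\nabla^mg\|\leq c(\|g\|+\|\Delta^{m/2}g\|)$ for $g\in C^\infty(M)$ and $1\leq m\leq d+1$. Applying it to $g$ minus its mean, whose norm is at most $\lambda_1^{-m/2}\|\Delta^{m/2}g\|$, we get
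\begin{equation}\label{ell}
\|\nabla^mg\|^2\leq c\sum_i\lambda_i^m\hat g(i)^2,\qquad1\leq m\leq d+1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{step}]
Fix $r\in(0,1]$ smaller than the injectivity radius, and suppose that $\rho\leq r$. By compactness, in normal coordinates on balls of radius $r$, the metric, its inverse and their derivatives of any fixed order are bounded independently of the center and the frame. So the volume density is bounded above and below, and a coordinate derivative of $g$ of order $n$, $1\leq n\leq d+1$, is bounded pointwise by $c\sum_{m=1}^n|\nabla^mg|$.

Given $x\in M$, identify $T_xM$ isometrically with $\mathbb R^d$ and put $G(v)=g(\exp_x(\rho v))$. Then $g(x)=G(0)$, and $Qg(x)=G(v)$ for some $v\in U$. Apply the mean value theorem, then \eqref{sob} to the first derivatives of $G$, and then change variables, using $\rho\leq1$:
\begin{align*}
|g(x)-Qg(x)|^2\leq\sup_U|\nabla G|^2
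&\leq c\sum_{1\leq|\alpha|\leq d+1}\int_U|\partial^\alpha G|^2\\
&\leq c\rho^{-d}\sum_{m=1}^{d+1}\rho^{2m}\int_{B(x,\rho)}|\nabla^mg(y)|^2\,dy .
\end{align*}
Integrate over $x\in M$. For fixed $y$, the points $x$ with $y\in B(x,\rho)$ form the ball $B(y,\rho)$, whose volume is at most $c\rho^d$. By Fubini's theorem and \eqref{ell}, there is a constant $A=A(M)$ such that
\begin{equation}\label{poin}
\|g-Qg\|^2\leq c\sum_{m=1}^{d+1}\rho^{2m}\|\nabla^mg\|^2
\leq A\sum_i\sum_{m=1}^{d+1}(\rho^2\lambda_i)^m\,\hat g(i)^2 .
\end{equation}

Now take $C=\max\{1,\,4(d+1)A,\,(\lambda_1r^2)^{-1}\}$. The hypothesis $(C\rho^2)^{-1}\geq\lambda_1$ forces $\rho\leq r$, so \eqref{poin} applies. For $1\leq m\leq d+1$ we have
\[
(\rho^2\lambda_i)^m=C^{-m}(\lambda_i/\Lambda)^m\leq b_i/C .
\]
Hence the right side of \eqref{poin} is at most $\frac14\sum_ib_i\,\hat g(i)^2$.
\end{proof}

\end{document}
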